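\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\SpG}{SpG}
\title{A short proof of the spectral gap near one quarter\\
for Weil--Petersson random surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a Weil--Petersson random hyperbolic surface of
genus $g$ with $n$ cusps has on average at most
$C\varepsilon^{-44}(n+1)^2/g$ eigenvalues in $(0,1/4-\varepsilon]$.
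Hence its spectral gap tends to $1/4$ in probability when $n=o(\sqrt g)$.
This was conjectured by Shen and Wu, and recently proved by Huang and by
He, Hide, Macera, Thomas, Wu and Zhang. Both proofs rely on the effective
volume expansions of Hide, Macera and Thomas, which we do not use. We
measure an expansion in $1/g$ by a single Banach algebra norm, and bound
that norm by a short induction on Mirzakhani's recursion. The lemma that
drives the induction also controls the geodesic side of the trace formula.
The argument includes closed surfaces.
\end{abstract}

\section{Introduction}

A Weil--Petersson random surface of large genus $g$ has spectral gap close
to $1/4$ as long as it has $o(\sqrt g)$ cusps. We prove this, with the
optimal bound on the expected number of exceptional eigenvalues, starting
from the classical recursions for Weil--Petersson volumes.

Write $\M_{g,n}$ for the moduli space of complete finite-area hyperbolic
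surfaces of genus $g$ with $n$ labelled cusps, $V_{g,n}$ for its
Weil--Petersson volume, and $\PP_{g,n}$, $\E_{g,n}$ for the associated
probability and expectation. For $X\in\M_{g,n}$, let $N_\varepsilon(X)$ be
the number of $L^2$ eigenvalues of the Laplacian in $(0,1/4-\varepsilon]$.
Multiplicities and residual eigenvalues are counted. The bottom $\SpG(X)$
of the nonzero spectrum is at most $1/4-\varepsilon$ exactly when
$N_\varepsilon(X)\ge1$.

\begin{theorem}[Uniform spectral count]\label{thm:main}
There is an absolute constant $C$ such that, for all $g\ge2$, $n\ge0$ and
$0<\varepsilon<1/4$,
\[
 \PP_{g,n}\{\SpG(X)\le1/4-\varepsilon\}\le\E_{g,n}N_\varepsilon
 \le C\varepsilon^{-44}\,\frac{(n+1)^2}{g}.
\]
In particular, if $\varepsilon$ is fixed and $n_{\max}(g)=o(\sqrt g)$, then
both quantities tend to zero uniformly in $n\le n_{\max}(g)$.
\end{theorem}

This contains Huang's main theorem \cite[Theorem~1.1]{Hua26}, which is the
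case of fixed $\varepsilon$, $n\ge1$ and large
$g\ge C_\varepsilon(n+1)^2$. In that range the order $(n+1)^2/g$ is sharp
\cite[\S6]{Hua26}. We have not tried to optimize the exponent $44$.

\subsection{Relation to previous results}

For closed surfaces, a uniform gap is due to Mirzakhani \cite{Mir13}, and
the gap $3/16-\varepsilon$ to Wu and Xue \cite{WX22} and to Lipnowski and
Wright \cite{LW24}. Anantharaman and Monk obtained $1/4-\varepsilon$
\cite{AMI,AMII}. Hide, Macera and Thomas \cite{HMT25} reproved this with a
polynomial rate. They used the polynomial method of Chen, Garza-Vargas,
Tropp and van Handel \cite{CGTV}, as extended to asymptotic expansions by
Magee, Puder and van Handel \cite{MPvH}.

With a growing number of cusps, smaller gaps were obtained by Hide
\cite{Hid23}, Shen and Wu \cite{SW25}, and He, Wu and Xue \cite{HWX26}.
Shen and Wu conjectured the gap $1/4-\varepsilon$ for $n=o(\sqrt g)$. There
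are two proofs of the conjecture, one by Huang \cite{Hua26} and a shorter
one by He, Hide, Macera, Thomas, Wu and Zhang \cite{HHMTWZ}. The second also
gives a count of the form $C\varepsilon^{-m}(n+1)^2/g$. Our contribution is
therefore the proof, which differs from theirs in three ways.

\begin{enumerate}
\item Both papers quote the effective expansions of
\cite[Theorem~4.2]{HMT25}. These are the hardest part of that work, and
their proof follows each monomial of a polynomial majorant through an
induction. We replace them by Theorem~\ref{thm:ratio}, proved in full below.
\item Our norm is submultiplicative, so we never have to compute or estimate
individual coefficients of products and shifts. One lemma then handles the
recursions, the simple geodesics and the nonsimple geodesics.
\item We let the degree of the test polynomial tend to infinity at fixed $g$
and $n$. This avoids the scattering terms of \cite{HHMTWZ}. It also avoids
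the cusp-mass estimate, the polynomiality in $n$ and the analysis of the
first correction in \cite{Hua26}.
\end{enumerate}

The remaining ideas are borrowed. The multiplier, the weighted trace and the
interpolation in $1/g$ follow \cite{HMT25,MPvH}. A genus threshold linear in
$n+1$, followed by a Chebyshev expansion, is the strategy of \cite{HHMTWZ}.
The deficit of a cut and the bound on its outer cusps appear in
\cite[\S2.2]{Hua26} and \cite[Lemma~2.9]{HHMTWZ}, and our tail estimate is
the two-range argument of \cite[Lemma~2.8]{HHMTWZ}. We apply the three
recursions in the same order as Mirzakhani and Zograf \cite{MZ15}. The
slowly increasing weights are the classical device of the method of
majorants. Grouping geodesics by the subsurface they fill goes back to
\cite{MP19,WX22,AMI}. Truncated pre-trace formulas are used in \cite{Hid23},
and with a height exponential in the degree in \cite{Hua26}.

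\subsection{A finite-parameter estimate}\label{sec:finite}

Fix an even nonnegative $\beta\in C_c^\infty([-1/2,1/2])$ of integral one.
With the convention $\widehat H(r)=\int H(u)e^{-iru}\,du$, put
\[
 f=\widehat\beta^{\,2},\qquad a=f(i/2).
\]
Then $0\le f\le1$ on $\R$. The function
$f(it)=\int(\beta*\beta)(u)\cosh(tu)\,du$ increases for $t\ge0$ and is at
least $1+ct^2$ for some $c>0$. In the variable $\lambda=1/4+r^2$, the
multiplier $f$ therefore sends $[1/4,\infty)$ into $[0,1]$, sends $0$ to
$a$, and sends $(0,1/4-\varepsilon]$ into $[1+c\varepsilon,a]$.

For a real polynomial $p$, define $H_p$ by $\widehat H_p=f\cdot p(f)$. In
particular $H_1=\beta*\beta\ge0$. If $\deg p<Q$, then $H_p$ is smooth, even
and supported in $[-Q,Q]$. Fourier inversion gives
\begin{equation}\label{eq:Hp}
 \|H_p\|_{C^2}\le C\|p\|_{[0,1]},
\end{equation}
where $\|\cdot\|_I$ is the supremum norm on $I$. For a bounded compactly
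supported Borel function $H$, set
\[
 F_H(\ell)=\sum_{j\ge1}\frac{\ell H(j\ell)}{2\sinh(j\ell/2)},\quad
 \OO_H(X)=\sum_\gamma F_H(\ell_\gamma),\quad
 \Omega(H)=\int_0^\infty F_H(\ell)\frac{4\sinh^2(\ell/2)}{\ell}\,d\ell.
\]
Here $\gamma$ runs over the primitive oriented closed geodesics of $X$.

\begin{theorem}[Polynomial estimate]\label{thm:poly}
There are absolute constants $C_0,C$ such that, for all $n\ge0$,
$g\ge C_0(n+1)$, $Q\ge1$ and real polynomials $p$ of degree less than $Q$,
\[
 \bigl|\E_{g,n}\OO_{H_p}-\Omega(H_p)\bigr|
 \le CQ^{42}\,\frac{(n+1)^2}{g}\,\|p\|_{[0,a]}.
\]
\end{theorem}

No relation between $Q$ and $g$ is required.

\subsection{Proof structure and conventions}

Section~\ref{sec:volume} expands volume ratios in $1/g$.
Section~\ref{sec:orbital} deduces an expansion of $\E_{g,n}\OO_H$.
Section~\ref{sec:trace} compares $\OO_{H_p}$ with the integral of $p$
against a positive spectral measure, which gives an a priori bound.
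Section~\ref{sec:poly} combines the expansion and the a priori bound to
prove both theorems.

Throughout, $s=n+1$. The \emph{complexity} of the type $(g,n)$ is
$\chi=2g-2+n$, and the type is \emph{stable} if $\chi\ge1$. We write
$V_{g,n}(x)$ for the volume with boundary lengths $x$, a zero length being a
cusp. All volumes are orbifold volumes, so $V_{0,3}=1$ and
$V_{1,1}=\pi^2/12$. The letter $C$ denotes absolute constants that may
change from line to line.

\section{Uniform expansions of volume ratios}\label{sec:volume}

We introduce the norm, recall the recursions, and state the expansion as
Theorem~\ref{thm:ratio}. Section~\ref{sec:cuts} shows that the theorem at
order $q$ controls sums over all ways of cutting the surface.
Section~\ref{sec:induction} feeds this back into the recursions to reach
order $q+1$.

\subsection{A norm for asymptotic expansions}

Let $q\ge0$ be an integer and $G\ge1$. Suppose that a real function $u$ of
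the integer $g\ge G$ can be written as
\begin{equation}\label{eq:rep}
 u(g)=\sum_{j<q}u_jz^j+u_q(g)z^q,\qquad z=G/g,
\end{equation}
with constants $u_0,\dots,u_{q-1}$ and a bounded function $u_q$. This
representation is unique, and we define
\[
 \|u\|_{q,G}=\sum_{j<q}|u_j|+\sup_{g\ge G}|u_q(g)|.
\]
For $q=0$ this is the supremum norm.

\begin{lemma}[Calculus of expansions]\label{lem:norm}
\leavevmode
\begin{enumerate}
\item[(a)] The functions \eqref{eq:rep} form a Banach algebra, in which
$\|1\|=1$, $\|1/g\|\le1/G$ and $\sup|u|\le\|u\|$. In particular,
$\|u-1\|\le1/2$ implies $\|1/u\|\le2$.
\item[(b)] $\|u/g\|_{q+1,G}=\|u\|_{q,G}/G$.
\item[(c)] If $h\ge0$ is an integer and $G'\ge G+h$, then
$\|u(\cdot-h)\|_{q,G'}\le\|u\|_{q,G}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space is the $\ell^1$ sum of $\R^q$ and $\ell^\infty$, so it is
complete. Multiply two representations term by term. Since $z\le1$, a term
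of degree $j\ge q$ can be put into the remainder without increasing its
coefficient. This proves (a), and (b) follows from $u/g=zu/G$. For (c), put
$z=G'/g$ and
\[
 w=\frac G{g-h}=\frac G{G'}\cdot\frac z{1-hz/G'}.
\]
Then $0<w\le z$, and the geometric series gives
$\|w\|_{q,G'}\le G/(G'-h)\le1$. Now use
$u(g-h)=\sum_{j<q}u_jw^j+u_q(g-h)w^q$.
\end{proof}

\subsection{Recursions and a volume envelope}

For $d\in\Z_{\ge0}^n$, write $|d|=\sum d_i$ and define $[d]_{g,n}$ by
Mirzakhani's volume polynomial:
\begin{equation}\label{eq:volpoly}
 V_{g,n}(x)=\sum_d[d]_{g,n}\,w_d(x),\qquad
 w_d(x)=\prod_i\frac{(x_i/2)^{2d_i}}{(2d_i+1)!}.
\end{equation}
The bracket is symmetric in the entries of $d$, and $[0]_{g,n}=V_{g,n}$. It
is zero if an entry is negative or the type is unstable.

We use three recursions, due to Mirzakhani \cite{Mir07}, Do and Norbury
\cite{DN09}, and Liu and Xu \cite{LX09}. They are (III), (II) and (Ia) in
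\cite[\S2]{MZ15}. Let $g\ge3$ and $n\ge1$. The first is
\begin{equation}\label{eq:rec1}
 [d]_{g,n}=\sum_{l\ge0}\alpha_lS_{d_1+l},\qquad
 \alpha_l=(1-2^{1-2l})\zeta(2l),
\end{equation}
where, writing $d_I=(d_i)_{i\in I}$ and $I'=\{2,\dots,n\}$,
\begin{align*}
 S_t={}&8\sum_{j\in I'}(2d_j+1)\,[t+d_j-1,d_{I'\setminus\{j\}}]_{g,n-1}\\
 &+16\sum_{t_1+t_2=t-2}\Bigl([t_1,t_2,d_{I'}]_{g-1,n+1}
 +\sum_{\substack{g_1+g_2=g\\I\sqcup J=I'}}
 [t_1,d_I]_{g_1,|I|+1}[t_2,d_J]_{g_2,|J|+1}\Bigr).
\end{align*}
With $\alpha_{-1}=0$, one has $|\alpha_l-\alpha_{l-1}|\le C4^{-l}$. The
second is
\begin{equation}\label{eq:rec2}
 (2g-3+n)V_{g,n-1}=\sum_{l\ge1}c_l\,[l,0,\dots,0]_{g,n},\qquad
 c_l=\frac{(-1)^{l-1}l\,\pi^{2l-2}}{2\,(2l+1)!},
\end{equation}
and $\sum_lc_l=1/(4\pi^2)$. The third, for $n\ge2$, is
\begin{equation}\label{eq:rec3}
 [1,0,\dots,0]_{g,n}=V_{g-1,n+2}
 +6\sum_{\substack{g_1+g_2=g\\I\sqcup J=\{3,\dots,n\}}}
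 V_{g_1,|I|+2}V_{g_2,|J|+2}.
\end{equation}

We also use the following inequalities, valid uniformly over stable types
\cite[Lemma~3.2]{Mir13}, \cite[\S3]{MZ15}:
\begin{equation}\label{eq:basic}
 0\le[d]_{g,n}\le V_{g,n},\qquad V_{g,n+1}\asymp\chi V_{g,n},\qquad
 V_{g-1,n+2}\le V_{g,n}\quad(g\ge1,\ n\ge2).
\end{equation}
Finally, as $g\to\infty$ with $n$ and $d$ fixed
\cite[Theorem~1.2 and \S3]{MZ15},
\begin{equation}\label{eq:limits}
 V_{g,0}\asymp\frac{(4\pi^2)^{2g-3}(2g-3)!}{\sqrt g},\qquad
 \frac{[d]_{g-1,n+2}}{V_{g,n}}\longrightarrow1.
\end{equation}

\begin{lemma}[Volume envelope]\label{lem:env}
\leavevmode
\begin{enumerate}
\item[(a)] For every stable type,
$V_{g,n}=(4\pi^2)^\chi\chi!\,e^{O(n+\log(\chi+1))}$. In particular
$V_{g,n}\le C^\chi\chi!$.
\item[(b)] There is an absolute $A\ge128$ such that, if $g\ge4$, $n\le g$,
$0\le h\le g/2$ and $0\le\delta\le n+2h$, then
$V_{g-h,\,n+2h-\delta}\le A^{\delta+1}g^{-\delta}V_{g,n}$.
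\end{enumerate}
\end{lemma}

\begin{proof}
For (a), start from $V_{g,0}$, $V_{1,1}$ or $V_{0,3}$ and add the marked
points one at a time using \eqref{eq:basic}. The last claim holds because
$n\le\chi+2$. For (b), \eqref{eq:basic} gives
$V_{g-h,n+2h+2}\le V_{g,n+2}\le Cg^2V_{g,n}$. Now remove $\delta+2$ marked
points. The complexity stays at least $g/2$, so each removal multiplies the
volume by at most $C/g$.
\end{proof}

For a positive integer $K$, put
\[
 \theta_q=2-\frac1{q+1},\qquad G_q(n)=K(q+3)^6\bigl(n+(q+3)^2\bigr).
\]
In the rest of this section, the constants $C$ do not depend on $K$.

\begin{theorem}[Expansion of volume ratios]\label{thm:ratio}
If $K$ is a sufficiently large absolute constant, the following holds for
every $q\ge0$. For all integers $n,h\ge0$ and $0\le\delta\le n+2h$, all
$d\in\Z_{\ge0}^{n+2h-\delta}$, and all $G\ge G_q(n+2h)$,
\begin{equation}
 \Bigl\|\,g^\delta\,\frac{[d]_{g-h,\,n+2h-\delta}}{V_{g,n}}\Bigr\|_{q,G}
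 \le A^{h+\delta+1}\theta_q^{|d|}.\tag{$E_q$}
\end{equation}
\end{theorem}

\subsection{Sums over cuts}\label{sec:cuts}

A \emph{core} is a connected oriented surface $Y$ of genus $g_0$ with $n_0$
punctures and $k\ge1$ numbered boundary circles. We require that its
complexity $m=2g_0-2+n_0+k$ be positive, or that $Y$ be an annulus, with
$m=0$. In both cases $k\le m+2$.

A \emph{cut} with core $Y$ is a way of completing $Y$ to a surface of type
$(g,n)$ by attaching stable pieces. Formally, it consists of
\begin{itemize}
\item a partition of the circles into blocks $J_1,\dots,J_b$, ordered by
their least elements;
\item a decomposition $\{1,\dots,n\}=I_0\sqcup I_1\sqcup\dots\sqcup I_b$ of
the labels, with $|I_0|=n_0$;
\item genera $g_1,\dots,g_b\ge0$.
\end{itemize}
The $i$th piece has type $(g_i,n_i)$, where $n_i=|I_i|+|J_i|$. Its
complexity $\chi_i$ must be positive, and $m+\sum_{i\ge1}\chi_i=\chi$.

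The \emph{main piece}, indexed by $*$, is the first piece of largest
complexity. The \emph{deficit} of the cut is $\delta=\chi-\chi_*$, and the
labels outside $I_*$ are \emph{outer}. The core and the other pieces form a
connected surface of complexity $\delta$. If it has genus $g'$ and $n'$
punctures, then $\delta=2g'-2+n'+|J_*|$ and $g-g_*=g'+|J_*|-1$. Since
$|J_*|\ge1$, we get
\begin{equation}\label{eq:outer}
 n'\le\delta+1,\qquad (g_*,n_*)=(g-h,\,n+2h-\delta)
 \quad\text{with }0\le h\le\delta+1.
\end{equation}
The only cut of deficit zero is the nonseparating annulus.

Let $d$ assign a nonnegative integer to each label and each circle. For a
cut $c$ put $[d]_c=\prod_{i\ge1}[d_{I_i\cup J_i}]_{g_i,n_i}$, and define
\[
 \Sigma(g)=\frac1{V_{g,n}}\sum_c[d]_c,
\]
where $c$ runs over the cuts with core $Y$ and positive deficit. A
\emph{pinned} sum is the same sum restricted by a condition on the sets
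$I_i,J_i$ that forces one of the labels $1,2$ to be outer.

\begin{lemma}[Sums over cuts]\label{lem:cuts}
Suppose that $K$ exceeds an absolute constant and that $(E_q)$ holds. If
$k\le q+3$ and $G\ge G_q(n+2q+2)$, then
\[
 \|g\Sigma\|_{q,G}\le Ck^5\sigma s\,\theta_q^{|d|},
\]
where $\sigma=s$ for the full sum and $\sigma=1$ for a pinned sum.
\end{lemma}

\begin{proof}
A cut of deficit $\delta\ge1$ is determined by the following \emph{outer
data}.
\begin{itemize}
\item The partition of the circles, with its main block marked: at most
$k^k$ choices.
\item The set of outer labels. By \eqref{eq:outer} there are at most
$\binom{n+\delta+1}{\delta+1}\le s\binom{n+\delta}\delta$ choices, and at
most $2\binom{n+\delta}\delta$ in the pinned case.
\item The set $I_i$ that contains each outer label: at most $k^{\delta+1}$
choices.
\item The complexities of the pieces other than the main one, which form a
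composition of $\delta-m$: at most $2^\delta$ choices.
\end{itemize}
By Lemma~\ref{lem:env}(a), $\prod_{i\ne*}V_{g_i,n_i}\le C^\delta\delta!$.
Also $k\le\delta+2$ and $\binom{n+\delta}\delta\delta!\le(s+\delta)^\delta$.
Hence, with $D=C_1k^5$ for a large absolute constant $C_1$,
\begin{equation}\label{eq:weight}
 A^{2\delta+2}\sum_{c\text{ of deficit }\delta}\ \prod_{i\ne*}V_{g_i,n_i}
 \le\sigma\bigl(D(s+\delta)\bigr)^\delta.
\end{equation}
Put $\eta=1/(12D)$ and $t_\delta(g)=(D(s+\delta)/g)^\delta$. For large $K$
we have $s+q+1\le\eta G/4$. So, for $g\ge G$ and $\delta+1\le\eta g$,
\begin{equation}\label{eq:geom}
 t_{\delta+1}(g)/t_\delta(g)\le eD(s+\delta+1)/g\le1/2.
\end{equation}

\emph{Deficits $1\le\delta\le q$.} Since $\chi>2q$, the main piece is larger
than all the others, and the set of outer data does not depend on $g$. The
brackets of the other pieces are constants, bounded by their volumes. Apply
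$(E_q)$ to the main piece, where $h\le\delta+1\le q+1$. By \eqref{eq:weight}
and \eqref{eq:geom}, these cuts contribute to $\|g\Sigma\|_{q,G}$ at most
\[
 \sigma\theta_q^{|d|}\,G\sum_{\delta=1}^qt_\delta(G)
 \le2\sigma D(s+1)\,\theta_q^{|d|}.
\]

\emph{Deficits $q<\delta\le\eta g$.} Bound every bracket by its volume, and
apply Lemma~\ref{lem:env}(b) to the main piece. By \eqref{eq:weight} and
\eqref{eq:geom}, these cuts contribute at most $2\sigma t_{q+1}(g)$ to
$\Sigma(g)$.

\emph{Deficits $\delta>\eta g$.} Append $m$ ones to the list of the $\chi_i$
and sort it as $y_1\ge y_2\ge\cdots$. Then
\[
 \frac{\chi!}{\prod_i\chi_i!}=\prod_{j\ge2}\binom{y_1+\dots+y_j}{y_j}
 \ge\prod_{j\ge2}2^{y_j}=2^\delta.
\]
There are at most $k^k(k+1)^n\chi^k$ cuts in all. By
Lemma~\ref{lem:env}(a), the present cuts contribute to $\Sigma(g)$ at most
\[
 e^{Ck(s+\log g)}\,2^{-\eta g}\le e^{-\eta g/2}
 \le\Bigl(\frac{2(q+1)}{\eta g}\Bigr)^{q+1}.
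\]
The first inequality holds for large $K$, because $g\ge Kk^6s$ and
$g\ge Kk^8$.

The last two ranges together contribute at most
$3\sigma\bigl(2(s+q+1)/(\eta g)\bigr)^{q+1}$ to $\Sigma(g)$. After
multiplication by $g$, this is at most
$6\sigma\eta^{-1}(s+q+1)2^{-q}(G/g)^q$. It is therefore a pure remainder in
\eqref{eq:rep}, of norm at most $CD\sigma s$.
\end{proof}

\subsection{The induction}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
The statement $(E_0)$ follows from \eqref{eq:basic} and
Lemma~\ref{lem:env}(b). Assume $(E_q)$, and define
\[
 R_n(g)=\frac{8\pi^2g\,V_{g,n-1}}{V_{g,n}}\quad(n\ge1),\qquad
 P_n(g)=\frac{V_{g-1,n+2}}{V_{g,n}}\quad(n\ge2).
\]
We claim that, for $n\ge1$ and $G\ge G_q(n+2q+2)$, in the norm
$\|\cdot\|_{q+1,G}$,
\begin{equation}\label{eq:three}
 \Bigl\|\frac{[d]_{g,n}}{V_{g,n}}-1\Bigr\|\le\frac CK\,\theta_{q+1}^{|d|},
 \qquad\|R_n-1\|\le\frac CK,\qquad\|P_n-1\|\le\frac CK.
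\end{equation}
Note that $s(q+3)^4/G\le1/K$ in this range.

\emph{The brackets.} The first sum in $S_t$ is controlled by $(E_q)$ with
$h=0$ and $\delta=1$. For each pair $(t_1,t_2)$, the expression in
parentheses in $S_t$ is $V_{g,n}$ times a pinned sum. Its core is the
once-punctured annulus, with $I_0=\{1\}$. Lemma~\ref{lem:cuts} thus gives
\[
 \|gS_{d_1+l}/V_{g,n}\|_{q,G}\le Cs\,(|d|+l+1)\,\theta_q^{|d|+l}.
\]
Let $e_1=(1,0,\dots,0)$. By \eqref{eq:rec1},
$[d]_{g,n}-[d+e_1]_{g,n}=\sum_l(\alpha_l-\alpha_{l-1})S_{d_1+l}$. Since
$\theta_q\le2$, the series converges in norm, and Lemma~\ref{lem:norm}(b)
gains one order:
\[
 \Bigl\|\frac{[d]_{g,n}-[d+e_1]_{g,n}}{V_{g,n}}\Bigr\|_{q+1,G}
 \le\frac{Cs}G\,(|d|+1)\,\theta_q^{|d|}.
\]
By symmetry the same bound holds in every coordinate. Going from $0$ to $d$
in $|d|$ steps bounds the first norm in \eqref{eq:three} by
$Cs|d|^2\theta_q^{|d|}/G$. Finally,
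$\log(\theta_{q+1}/\theta_q)\ge\frac12(q+3)^{-2}$ and $e^x\ge x^2/2$ for
$x\ge0$, so
\[
 |d|^2\theta_q^{|d|}\le8(q+3)^4\theta_{q+1}^{|d|}.
\]
This proves the first estimate.

\emph{The two ratios.} By \eqref{eq:rec2},
\[
 \Bigl(1+\frac{n-3}{2g}\Bigr)R_n-1
 =4\pi^2\sum_{l\ge1}c_l\Bigl(\frac{[l,0,\dots,0]_{g,n}}{V_{g,n}}-1\Bigr).
\]
Since $\sum|c_l|2^l<\infty$ and $\|(n-3)/g\|\le C/K$, the second estimate
follows from the first. The sum in \eqref{eq:rec3} is $V_{g,n}$ times a
pinned sum $\Sigma$, whose core is an annulus separating label $1$ from
label $2$. Lemmas~\ref{lem:cuts} and~\ref{lem:norm}(b) give
$\|\Sigma\|_{q+1,G}\le Cs/G$. The third estimate now follows from
\eqref{eq:rec3} and the first.

\emph{Closing the induction.} The constant $C$ in \eqref{eq:three} depends
on neither $q$ nor $K$, so we may fix $K\ge2C$ once and for all. Let
$n,h,\delta,d$ be as in the theorem. Put $N=n+2h$ and $N'=N-\delta$, and let
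$G\ge G_{q+1}(N)$. Telescoping gives
\[
 g^\delta\frac{[d]_{g-h,N'}}{V_{g,n}}
 =\frac{[d]_{g-h,N'}}{(8\pi^2)^\delta\,V_{g-h,N'}}
 \Bigl(\frac g{g-h}\Bigr)^{\delta+2}
 \frac{\prod_{j=N'+1}^{N+2}R_j(g-h)\ \prod_{j=0}^{h-1}P_{n+2j+2}(g-j)}
      {R_{n+1}(g)\,R_{n+2}(g)}.
\]
Each ratio on the right has index at most $N+2$ and is shifted by at most
$h$. Since $G-h\ge G_q(N+2q+4)$, we can apply \eqref{eq:three} and
Lemma~\ref{lem:norm}(c) to all of them. In the norm $\|\cdot\|_{q+1,G}$, the
first fraction is at most $2\theta_{q+1}^{|d|}$, and each factor $g/(g-h)$,
$R_j$, $P_j$ or $1/R_j$ is at most $2$. The product has norm at most
$2^{2\delta+h+7}\theta_{q+1}^{|d|}\le A^{h+\delta+1}\theta_{q+1}^{|d|}$.
This is $(E_{q+1})$.
\end{proof}

From now on $K$ is fixed, and $C_0=20\cdot4^6K$. Then
$C_0q^8s\ge G_q(n+2q+2)$ for all $q\ge1$.

\section{Orbital integration}\label{sec:orbital}

We assign a core to every closed geodesic. Mirzakhani's integration formula
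then writes $\E_{g,n}\OO_H$ as a combination of the sums in
Lemma~\ref{lem:cuts}, with coefficients independent of $g$.

\subsection{The core of a geodesic}

Let $Y$ be a finite-area hyperbolic surface with geodesic boundary and
cusps. A primitive closed geodesic $\gamma\subset Y$ \emph{spans} $Y$ if it
is not simple and each component of $Y\setminus\gamma$ is a disc, a
once-punctured disc or an annulus. Annuli in the interior are allowed, so
that a core is never glued to itself. Spanning depends only on the free
homotopy class of $\gamma$.

\begin{lemma}[Geometry of cores]\label{lem:core}
\leavevmode
\begin{enumerate}
\item[(a)] A nonsimple primitive closed geodesic of $X\in\M_{g,n}$ spans
exactly one embedded subsurface with geodesic boundary, possibly $X$ itself.
\item[(b)] If $\gamma$ spans a surface $Y$ of complexity $m$, then
$\ell(\partial Y)\le2\ell_\gamma$ and $m\le\ell_\gamma$.
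\item[(c)] At most $Cme^T$ geodesics of length at most $T$ span $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z$ be a component of $X\setminus\gamma$ of negative Euler
characteristic. Its boundary cycles are piecewise geodesic with convex
corners. Each of them therefore bounds an annulus in $Z$ together with a
simple closed geodesic, and these annuli are disjoint
(cf.\ \cite[\S1.6]{Bus92}). Remove from $X$ the part of every such $Z$ that
lies beyond these annuli. What remains is a subsurface $Y$ spanned by
$\gamma$. If $\gamma$ also spans $Y'$, then the regions $Z$ are the
components of $X\setminus Y'$ with annuli attached, so $Y'=Y$.

(b) The boundary cycles of $Y\setminus\gamma$ along $\gamma$ have total
length $2\ell_\gamma$. Each circle of $\partial Y$ is homotopic to its own
such cycle, which gives the first bound. Each component of
$Y\setminus\gamma$ lifts to a quotient of $\mathbb H$ by a cyclic or trivial
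group, and there area is at most perimeter. To see this, apply the
divergence theorem to a field of divergence one and norm at most one, as in
\cite[\S3.3]{Hua26}. One can take $-y\partial_y$ in the trivial and
parabolic cases, and $\tanh r\,\partial_r$ in the hyperbolic case, where $r$
is the signed distance to the axis. Hence
$2\pi m\le2\ell_\gamma+\ell(\partial Y)\le4\ell_\gamma$.

(c) This is Buser's argument \cite[Lemma~6.6.4]{Bus92}. The thin part of the
double of $Y$ consists of collars and cusps, so a nonsimple primitive
geodesic meets the thick part. Cover the thick part by $O(m)$ balls of fixed
radius centred in it. The geodesic is then freely homotopic to a loop of
length at most $T+C$ based at one of the centres. By comparing areas in
$\mathbb H$, each centre carries $O(e^T)$ classes of such loops.
\end{proof}

\subsection{The expansion and its leading term}

\begin{proposition}[Orbital expansion]\label{prop:orbital}
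Let $q\ge T\ge1$ with $q$ an integer, and let $G\ge C_0q^8s$. If $H$ is a
bounded Borel function supported in $[-T,T]$, then $\OO_H$ is integrable for
$g\ge G$, and
\[
 \bigl\|g^{-1}\E_{g,n}\OO_H\bigr\|_{q,G}\le e^{CT^2}\|H\|_\infty,\qquad
 \lim_{g\to\infty}\E_{g,n}\OO_H=\Omega(H).
\]
\end{proposition}

\begin{proof}
Assume $\|H\|_\infty=1$. Then $|F_H(\ell)|\le T/\ell$, and $F_H(\ell)=0$ for
$\ell>T$. The core of a simple oriented geodesic is its collar, with the
left boundary numbered first. The core of a nonsimple one is the subsurface
it spans. Only cores with $m\le T$ contribute to $\OO_H$. There are at most
$(T+3)^3$ topological types of these, each has $k\le q+2$, and none is $X$
itself, since $\chi>T$.

For a cut $c$ with core $Y$, put
$V_c(x)=\prod_{i\ge1}V_{g_i,n_i}(0,x_{J_i})$. Suppose $m\ge1$, and let
$\Phi\ge0$ be a Borel function of the hyperbolic structure on $Y$.
Mirzakhani's integration formula (\cite[Theorem~7.1]{Mir07}; see also
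\cite[Theorem~5.7]{AMI}) states that
\[
 \int_{\M_{g,n}}\sum_{Y'}\Phi(Y')\,dX
 =\int_{\R_+^k}\Bigl(\int_{\M_{g_0,n_0+k}(0,x)}\Phi\Bigr)
 V_c(x)\,x_1\cdots x_k\,dx.
\]
Here $Y'$ runs over the subsurfaces of $X$ with numbered geodesic boundary
that realize $c$, their cusps being ordered by label. The usual proof
applies to every such $\Phi$. Indeed, the pairs $(X,Y')$ form an orbifold
cover of $\M_{g,n}$. For fixed $x$ they form a torus bundle over the product
of the moduli spaces of the core and the pieces. By Wolpert's formula the
measure is the product measure, with fibres of volume $x_1\cdots x_k$. For
the annulus, the corresponding integral is
$\int\Phi(\ell)V_c(\ell,\ell)\,\ell\,d\ell$.

Sum over the cuts, and divide by the $k!$ numberings when $m\ge1$. By
Lemma~\ref{lem:core}(a),
\begin{equation}\label{eq:integration}
 \E_{g,n}\OO_H=\sum_Y\int\frac1{V_{g,n}}\sum_cV_c(x)\,d\mu_Y(x),
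\end{equation}
with signed measures $\mu_Y$ that do not depend on $g$. For the annulus,
$\mu_Y$ is $F_H(\ell)\,\ell\,d\ell$ on the diagonal. Otherwise
\[
 d\mu_Y=\frac1{k!}\Bigl(\int_{\M_{g_0,n_0+k}(0,x)}
 \sum_{\gamma\text{ spanning}}F_H(\ell_\gamma)\Bigr)x_1\cdots x_k\,dx.
\]
By Lemma~\ref{lem:core}(b),(c), every $\mu_Y$ is supported where
$\sum x_j\le2T$, and the inner sum is at most $CT^2e^T$ in absolute value.
On this support, \eqref{eq:volpoly}, \eqref{eq:basic} and
Lemma~\ref{lem:env}(a) give $V_{g_0,n_0+k}(0,x)\le e^TC^mm!$. So every
$\mu_Y$ has total variation at most $e^{CT^2}$. The same computation with
$|H|$ proves integrability and justifies \eqref{eq:integration} for signed
$H$.

Now expand $V_c(x)=\sum_d[d]_c\,w_d(x)$, where $d$ vanishes on the labels.
On the support of $\mu_Y$ we have $\sum_d2^{|d|}w_d(x)\le e^{2T}$. Split
\eqref{eq:integration} as $U(g)+W(g)/g$, where $U$ is the term of the cut of
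deficit zero. Applying $(E_q)$ with $h=1$, $\delta=0$ to $U$, and
Lemma~\ref{lem:cuts} to $W$, we obtain
\[
 \|U\|_{q,G}\le e^{CT^2},\qquad\|W\|_{q,G}\le s^2e^{CT^2}.
\]
Since $\|1/g\|_{q,G}\le1/G\le1/s$, this proves the norm bound. As
$g\to\infty$ we have $W(g)/g\to0$. By \eqref{eq:limits} and dominated
convergence,
\[
 U(g)\longrightarrow\int_0^\infty F_H(\ell)
 \Bigl(\frac{\sinh(\ell/2)}{\ell/2}\Bigr)^2\ell\,d\ell=\Omega(H).\qedhere
\]
\end{proof}

\begin{lemma}[Leading term]\label{lem:leading}
If $\deg p<Q$, then $|\Omega(H_p)-a\,p(a)|\le CQ\|p\|_{[0,1]}$.
\end{lemma}

\begin{proof}
Write $H=H_p$, so that
\[
 \Omega(H)=\sum_{j\ge1}\int_0^\infty
 \frac{2\sinh^2(\ell/2)}{\sinh(j\ell/2)}\,H(j\ell)\,d\ell.
\]
The term $j=1$ equals
$\widehat H(i/2)-2\int_0^\infty e^{-\ell/2}H(\ell)\,d\ell$, and
$\widehat H(i/2)=a\,p(a)$. For $j\ge2$, convexity gives
$2\sinh^2(\ell/2)\le\sinh\ell\le(2/j)\sinh(j\ell/2)$, so the $j$th term is
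at most $2Qj^{-2}\|H\|_\infty$ in absolute value. Now apply \eqref{eq:Hp}.
\end{proof}

\section{A positive truncated trace}\label{sec:trace}

The identity and parabolic terms of the trace formula are bounded in terms
of $p$ on $[0,1]$ alone. We need only crude bounds for them, because
polynomial losses in $Q$ will be harmless.

Write $X=\Gamma\backslash\mathbb H$, and give each cusp a coordinate in
which its stabilizer is generated by $z\mapsto z+1$. Let $X_Q$ be the
compact set obtained by removing the region $y>e^Q$ from each cusp. Let
$\phi_j$ be an orthonormal basis of the discrete spectrum, with eigenvalues
$1/4+r_j^2$, and let $E_1,\dots,E_n$ be the Eisenstein series. Define a
positive measure $\nu_Q$ on $[0,a]$ by
\begin{align*}
 \int\psi\,d\nu_Q={}&\sum_jf(r_j)\,\psi(f(r_j))\int_{X_Q}|\phi_j|^2\\
 &+\frac1{4\pi}\sum_{b=1}^n\int_\R f(r)\,\psi(f(r))
 \int_{X_Q}|E_b(z,\tfrac12+ir)|^2\,dz\,dr.
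\end{align*}

\begin{lemma}[Truncated trace]\label{lem:trace}
The measure $\nu_Q$ is finite. There is an absolute constant $C_2$ such
that, if $\deg p<Q$,
\[
 \Bigl|\int p\,d\nu_Q-\OO_{H_p}(X)\Bigr|\le C_2Q^2(g+n)\|p\|_{[0,1]}.
\]
\end{lemma}

\begin{proof}
Put $H=H_p$ and $B=\|H\|_{C^2}$. The pre-trace formula
\cite[Theorem~7.4]{Iwa02} gives
\[
 \int p\,d\nu_Q=\int_{X_Q}\sum_{\gamma\in\Gamma}
 \kappa\bigl(\operatorname{dist}(z,\gamma z)\bigr)\,dz,\qquad
 \kappa(\rho)=-\frac1{\sqrt2\,\pi}\int_\rho^\infty
 \frac{H'(u)\,du}{\sqrt{\cosh u-\cosh\rho}}.
\]
The case $p=1$ shows that $\nu_Q$ is finite. The kernel $\kappa$ vanishes
for $\rho\ge Q$. Since $H$ is even, $|H'(u)|\le B\min\{u,1\}$. For
$u\ge\rho$,
\[
 \cosh u-\cosh\rho=2\sinh\tfrac{u+\rho}2\,\sinh\tfrac{u-\rho}2
 \ge C^{-1}\min\{u,1\}\,e^\rho\sinh\tfrac{u-\rho}2.
\]
Therefore $|\kappa(\rho)|\le CBe^{-\rho/2}$. In particular the identity
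element contributes at most $CB(g+n)$ in absolute value.

By Shimizu's lemma, an element outside the stabilizer of a cusp sends a
point of height $y>e^Q$ to height at most $1/y$, and so moves it by more
than $Q$. The hyperbolic terms thus vanish on $X\setminus X_Q$. Their
integral is the hyperbolic term $\OO_H(X)$ of Selberg's formula
\cite[Chapter~10]{Iwa02}.

The parabolic terms of one cusp unfold to an integral over part of the strip
$0\le x<1$, $0<y\le e^Q$. The translation by $j\ne0$ moves a point of height
$y$ by the distance $\rho$ with $2\sinh(\rho/2)=|j|/y$. The corresponding
kernel term is at most $CBy/|j|$, and it vanishes unless $|j|/y\le e^{Q/2}$.
Each cusp therefore contributes at most
\[
 CB\sum_{1\le|j|\le e^{3Q/2}}\frac1{|j|}\int_{e^{-Q/2}}^{e^Q}\frac{dy}y
 \le CBQ^2.
\]
Finally $B\le C\|p\|_{[0,1]}$ by \eqref{eq:Hp}.
\end{proof}

Put $M_Q(X)=\OO_{H_1}(X)+C_2Q^2(g+n)$, and recall that $\OO_{H_1}\ge0$.
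Lemma~\ref{lem:trace}, applied first to $1$ and then to $p$, gives
\begin{equation}\label{eq:apriori}
 \nu_Q([0,a])\le M_Q,\qquad|\OO_{H_p}|\le2M_Q\|p\|_{[0,a]}\quad(\deg p<Q).
\end{equation}
Proposition~\ref{prop:orbital} with $q=T=1$ gives
\begin{equation}\label{eq:moment}
 \E_{g,n}M_Q\le CQ^2g\qquad(g\ge C_0s).
\end{equation}

\section{Polynomial approximation and the spectral count}\label{sec:poly}

The expansion in Proposition~\ref{prop:orbital} has a constant that is
exponentially large in $T^2$. Markov's inequality and the a priori bound
reduce it to a power of the degree. We can then sum a Chebyshev series.

\subsection{Interpolation in the reciprocal genus}

\begin{lemma}[Interpolation]\label{lem:markov}
Let $q\ge2$ and $G\ge2q^2$ be integers, and let $F$ be defined on the
integers $g\ge G_*$, where $1\le G_*\le G$. Suppose that $|F|\le M$,
$\|F\|_{q,G}\le2^qM$ and $gF(g)\to\omega$. Then
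\[
 |gF(g)-\omega|\le36\,q^4G^2M/g\qquad(g\ge G_*).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rep} there is a polynomial $P$ of degree less than $q$ such
that
\[
 |F(g)-P(1/g)|\le M(2G/g)^q\le M(2G/g)^2\qquad(g\ge2G).
\]
Hence $P(0)=0$, $P'(0)=\omega$, and $|P(1/g)|\le2M$ for $g\ge2G$. On
$J=[0,1/(2G)]$, Markov's inequality reads $\|P'\|_J\le4q^2G\|P\|_J$. Every
point of $J$ lies within $1/(4G^2)$ of some $1/g$ with $g\ge2G$. So
$\|P\|_J\le2M+(q^2/G)\|P\|_J$, and it follows that
\[
 \|P\|_J\le4M,\qquad|\omega|\le16q^2GM,\qquad\|P''\|_J\le64q^4G^2M.
\]
For $g\ge2G$, Taylor's theorem gives
$|gF(g)-\omega|\le(32q^4+4)G^2M/g$. For $g<2G$, we have
$|gF(g)|+|\omega|\le18q^2GM\le36q^2G^2M/g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Assume $\|p\|_{[0,a]}=1$. Fix $n$ and put $F(g)=g^{-1}\E_{g,n}\OO_{H_p}$. By
\eqref{eq:apriori} and \eqref{eq:moment}, $|F(g)|\le M:=CQ^2$ for all
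$g\ge G_*:=C_0s$, where we may take $M\ge1$. Let $q=C_3Q^2$ for a large
absolute integer $C_3$, and let $G=C_0q^8s$. Proposition~\ref{prop:orbital}
with $T=Q$, together with \eqref{eq:Hp}, gives
$\|F\|_{q,G}\le Ce^{CQ^2}\le2^q$ and $gF(g)\to\Omega(H_p)$.
Lemma~\ref{lem:markov} applies, and $q^4G^2M\le CQ^{42}s^2$.
\end{proof}

\subsection{The spectral count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is immediate. To prove the second, suppose first that
$g\ge C_0s$. This case already covers the whole range of
\cite[Theorem~1.1]{Hua26}.

With $c$ as in Section~\ref{sec:finite}, choose a smooth $\psi\ge0$ that
vanishes on $[0,1]$, equals one on $[1+c\varepsilon,\infty)$, and has
$\|\psi\|_{C^{44}}\le C\varepsilon^{-44}$. Expand
$\psi=\sum_{j\ge0}\psi_jT_j$ in the Chebyshev polynomials of $[0,a]$, which
satisfy $\|T_j\|_{[0,a]}=1$. The $\psi_j$ are the cosine coefficients of the
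smooth function $\psi(a(1+\cos t)/2)$. They decay faster than any power of
$j$, and
\[
 |\psi_j|\le C\varepsilon^{-44}(j+1)^{-44}.
\]
Put $p_Q=\sum_{j<Q}\psi_jT_j$ and $\eta_Q=\|\psi-p_Q\|_{[0,a]}$. Then
$Q^2\eta_Q\to0$ and $\|p_Q\|_{[0,1]}\le\eta_Q$. We now keep $g$, $n$ and
$\varepsilon$ fixed and let $Q\to\infty$.

By Lemma~\ref{lem:trace} and \eqref{eq:apriori},
\[
 0\le\int\psi\,d\nu_Q\le Z_Q:=\OO_{H_{p_Q}}+2\eta_QM_Q.
\]
Every term in the definition of $\int\psi\,d\nu_Q$ is nonnegative, and
$\int_{X_Q}|\phi_j|^2\to1$ for each $j$, whether $\phi_j$ is cuspidal or
residual. In the limit the constant eigenfunction contributes $a$, and each
eigenvalue in $(0,1/4-\varepsilon]$ contributes at least $1$. Hence, for
every $X$,
\[
 a+N_\varepsilon(X)\le\liminf_{Q\to\infty}Z_Q(X).
\]

On the other hand, Theorem~\ref{thm:poly}, applied to each $T_j$, gives
\[
 \E_{g,n}\OO_{H_{p_Q}}\le\Omega(H_{p_Q})
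 +\frac{Cs^2}g\sum_{j\ge0}|\psi_j|(j+1)^{42}
 \le\Omega(H_{p_Q})+C\varepsilon^{-44}\frac{s^2}g.
\]
By Lemma~\ref{lem:leading}, $\Omega(H_{p_Q})\to a\,\psi(a)=a$. By
\eqref{eq:moment}, $\eta_Q\E_{g,n}M_Q\to0$. Fatou's lemma yields
\[
 a+\E_{g,n}N_\varepsilon\le a+C\varepsilon^{-44}s^2/g,
\]
which is the claim.

If instead $g<C_0s$, we use the fact that every $X\in\M_{g,n}$ has at most
$2g-2+n$ eigenvalues in $[0,1/4]$ \cite{OR09,BMM17}. In this range
$2g-2+n\le Cs\le CC_0s^2/g$.
\end{proof}

\end{document}
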